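# On the trend to equilibrium for Kuramoto networks at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kuramoto–Sakaguchi equation for finitely many reciprocally coupled populations, with no restriction on the size or sign of the couplings or on the initial densities. The frequency laws are mixtures of the profiles $(z+\omega^2)^{-3}$. This class contains the Student laws with at most five degrees of freedom, and hence laws of finite variance. We prove that every solution approaches the set of stationary states. For one population above the critical coupling, every solution tends to incoherence or to the circle of partially locked states, and the second alternative holds on an open and dense set of data. The main steps are: 1) a loss-of-memory principle for integrable data; 2) a new entropy, which involves an auxiliary Riccati variable; 3) a system of differential inequalities, closed by Minkowski's determinant inequality, which gives the sign of the entropy production. Gaussian and compactly supported laws are not covered.

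## 1. Introduction

Morales and Poyato [15] proved that solutions of the Kuramoto–Sakaguchi equation relax to the locked state when the coupling is large in terms of the initial order parameter. This paper concerns relaxation at arbitrary coupling, where part of the population drifts forever. We first describe the model and its stationary states. We then review what is known and state our results.

### 1.1. The Kuramoto model

Consider $n$ populations of relative sizes $p_a>0$. Their probability densities $f_a(t,\theta,\omega)$ on $\mathbb T\times\mathbb R$ solve

$$
\partial_tf_a+\partial_\theta\big[(\omega+\operatorname{Im}(q_ae^{-i\theta}))f_a\big]=0,\qquad q=KZ,\qquad Z_a=\int e^{i\theta}f_a\,d\theta\,d\omega. \tag{1.1}
$$

The $n\times n$ matrix $K$ is assumed self-adjoint for the product $\langle Z,Y\rangle=\sum_ap_a\operatorname{Re}(\bar Z_aY_a)$. This says that interactions are reciprocal. For $n=1$ and $K>0$, equation (1.1) is the mean-field limit [11] of

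$$
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j), \tag{1.2}
$$

and we write $Z=Re^{i\phi}$.

Integrable data give unique global solutions, transported by the characteristics. On bounded time intervals, $Z$ depends continuously on $f(0)\in L^1$. The marginals $g_a=\int f_a\,d\theta$ are conserved, and we regard them as fixed.

### 1.2. The gradient flow structure and stationary solutions

After lifting to $\mathbb R^N$, system (1.2) is a gradient flow [19]. Its potential is unbounded and keeps decreasing as long as some oscillators drift. The associated dissipation, on which [15] rests, therefore does not vanish at a partially locked state.

Let $g$ be even. A constant field $q=re^{i\phi}$ has a stationary state $f^q$ with marginal $g$ and conditional phase law

$$
\delta_{\phi+\arcsin(\omega/r)}\quad\text{if }|\omega|<r,\qquad\qquad
\frac{\sqrt{\omega^2-r^2}}{2\pi|\omega-r\sin(\theta-\phi)|}\,d\theta\quad\text{if }|\omega|>r.
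$$

It carries no antipodal mass. Its order parameter is $F(r)e^{i\phi}$, where

$$
F(r)=r\int_{-1}^1\sqrt{1-x^2}\,g(rx)\,dx. \tag{1.3}
$$

Let $\mathcal E$ be the set of $Z\in\mathbb C^n$ such that, with $q=KZ$, each $f_a^{q_a}$ has order parameter $Z_a$. Its elements are critical points of

$$
\mathcal F(Z)=\frac12\langle Z,KZ\rangle-\sum_ap_a\int_0^{|(KZ)_a|}F_a(r)\,dr.
$$

Suppose that $n=1$ and $g$ decreases strictly on $(0,\infty)$. Then $F(r)/r$ decreases strictly from $1/K_c$ to $0$, where $K_c=2/(\pi g(0))$. Thus $\mathcal E=\{0\}$ for $K\le K_c$. For $K>K_c$, the set $\mathcal E$ consists of $0$ and one circle $\{|Z|=R_*\}$. On this circle $\mathcal F$ takes a value $\mathcal F_*<0$, because $F(r)>r/K$ for $0<r<KR_*$.

### 1.3. Statement of the problem and main results

For even unimodal $g$ and $K>K_c$, one expects every absolutely continuous solution outside a thin set to approach the partially locked states. This global problem is raised in [18]; see also [6].

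The local theory is well understood [4, 5, 7, 8, 14]. Global results are available for small coupling [5], and in the regime of complete locking [2, 3, 9, 15]. At intermediate coupling the main tool is the reduction of Ott and Antonsen [16, 17], whose invariant manifold is attracting; see [6, 10]. For one population with Cauchy frequencies it yields a scalar equation, which settles the problem. For other laws it yields a system of higher or infinite dimension. Some hypothesis on $g$ is necessary, since bimodal laws produce persistent oscillations [12].

**Definition 1.1.** A probability density $g$ belongs to $\mathcal S$ if, for some nonnegative measure $\nu$ on $(0,\infty)$,

$$
g(\omega)=\int\frac{\nu(dz)}{(z+\omega^2)^3}.
$$

The normalization gives $\int z^{-5/2}\nu(dz)<\infty$. The class contains the densities proportional to $(z_0+\omega^2)^{-p}$ with $\frac12<p\le3$: for $p<3$, take $\nu(dz)$ proportional to $(z-z_0)^{2-p}\mathbf 1_{z>z_0}\,dz$. These are the Student laws with at most five degrees of freedom.

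**Theorem 1.1.** *Let $g_1,\dots,g_n\in\mathcal S$ and let $K$ be self-adjoint. For arbitrary initial densities with these marginals, $\mathcal F(Z(t))$ converges and*

$$
\operatorname{dist}(Z(t),\mathcal E)\to0,\qquad d_{BL}\big(f_a(t),f_a^{q_a(t)}\big)\to0\qquad\text{as }t\to\infty.
$$

Here $d_{BL}$ is the bounded Lipschitz distance. In particular, these networks admit no periodic, quasiperiodic or chaotic collective motion, whatever the signs and sizes of the couplings.

**Theorem 1.2.** *Let $n=1$, $g\in\mathcal S$ and $K>K_c$. Every solution with integrable data satisfies one of the following alternatives.*

1. *$R(t)\to0$ and $f(t)\rightharpoonup g/2\pi$.*
2. *$R(t)\to R_*$ and $f(t)$ approaches the circle $\{f^q:|q|=KR_*\}$ in $d_{BL}$.*

*The set $\mathcal B$ of data satisfying the second alternative is open and dense, for the $L^1$ distance, among the densities with marginal $g$.*

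**Corollary 1.1.** *In the setting of Theorem 1.2, start (1.2) from independent samples of $f_0\in\mathcal B$. If $t_N\to\infty$ and $t_N\le c\log N$ with $c<1/(4K)$, then $|N^{-1}\sum_je^{i\theta_j(t_N)}|\to R_*$ in probability.*

Mixtures of Cauchy laws belong to $\mathcal S$. They admit an elementary gradient structure (Remark 2.1), and we claim no novelty for that case. All of them have infinite first moment. To our knowledge, the theorems above are the first that cover all couplings and all densities for laws of finite variance.

The results fall short of the full unimodal problem. Every $g\in\mathcal S$ satisfies $g\ge c(1+\omega^2)^{-3}$, which excludes Gaussian and compactly supported laws. We obtain no rate, and we do not prove convergence of the phase $\phi(t)$.

### 1.4. Ingredients

- The Möbius structure of the characteristics [13] and their analyticity in $\omega$ [16, 17]. In Section 3 we use these known facts to show that integrable data are forgotten.
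- An entropy production inequality for a population driven by an arbitrary field. This is the main contribution, and it is proved in Section 4. It compares the square of a Dirac operator with a scalar Schrödinger operator, in the spirit of paramagnetic inequalities.
- The classical combination of a Lyapunov function with Sard's theorem for asymptotically autonomous systems [1], used in Section 5.
- A perturbation that is invisible up to a prescribed time and then triggers the instability of incoherence, constructed in Section 6.

## 2. Strategy

In this section we consider one population with law $g\in\mathcal S$. It is driven by a prescribed continuous field $q:\mathbb R\to\mathbb C$ with $|q|\le B$. Convergence of fields always means locally uniform convergence with a common bound.

### 2.1. The response of a population

Along characteristics, $m=e^{i\theta}$ solves

$$
\dot m=i\omega m+\tfrac12(q-\bar qm^2). \tag{2.1}
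$$

For $\operatorname{Im}\omega>0$, this equation has a unique solution $m[q](t,\omega)$ that stays in the unit disc for all $t\in\mathbb R$, and this solution is holomorphic in $\omega$ (Lemma 3.1). Using its boundary values, we set

$$
\mathcal Z[q](t)=\int m[q](t,\omega)\,g(\omega)\,d\omega.
$$

Write $\Delta=\sqrt z$. Primes denote $\partial_z$ and dots denote $\partial_t$. Define

$$
\mathcal A\Phi=\frac\pi2\int\Phi''(z)\,\nu(dz),
$$

which converges whenever $|\Phi''|\le Cz^{-5/2}$. Differentiating Poisson's formula $\int m(\omega)(z+\omega^2)^{-1}d\omega=\pi m(i\Delta)/\Delta$ twice, we obtain

$$
\mathcal Z[q]=\mathcal A\big[m/\Delta\big],\qquad m=m[q](t,i\Delta). \tag{2.2}
$$

### 2.2. Entropy production

With $m$ as in (2.2), put

$$
W=\Delta\frac{1+|m|^2}{1-|m|^2},\qquad v=\frac{2\Delta m}{1-|m|^2},\qquad S=\frac{1-\operatorname{Re}(\bar\alpha^2m^2)}{2\Delta},
$$

where $q(t)=|q(t)|\alpha$ and $|\alpha|=1$. The auxiliary variable $w(t,z)\ge\Delta$ is the bounded solution on $\mathbb R$ of

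$$
2\dot w=z+|q|^2-w^2. \tag{2.3}
$$

It is the limit, as $s\to-\infty$, of the solutions with $w(s)=\Delta$. Indeed, solutions above $\Delta$ approach each other at rate at least $\Delta$. The differentiated equations have the same damping. Hence $w$ is smooth in $z$, and $w,w',w''$ depend continuously on $q$.

Equations (2.1) and (2.3) give

$$
\frac{\operatorname{Re}(\bar q\dot m)}{\Delta}=|q|^2S-\operatorname{Re}(\bar qm),\qquad
\partial_t\log(1-|m|^2)=W-\Delta-\operatorname{Re}(\bar qm),
$$

$$
\frac{|q|^2}{\Delta+w}=w-\Delta+2\,\partial_t\log(\Delta+w).
$$

Combining these three identities, we find

$$
\frac{\operatorname{Re}(\bar q\dot m)}{\Delta}=\dot\Lambda+|q|^2\Big(S-\frac1{\Delta+w}\Big)+(w-W), \tag{2.4}
$$

where

$$
\Lambda=2\log\frac{\Delta+w}{2\Delta}+\log(1-|m|^2).
$$

Our entropy is $\mathcal H[q]=\mathcal A\Lambda$.

**Theorem 2.1 (Entropy production).** *The function $\mathcal Z[q]$ is $C^1$. The entropy $\mathcal H[q](t)$ is bounded in terms of $B$ and $g$, and is continuous in $(q,t)$. For $t_1<t_2$,*

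$$
\int_{t_1}^{t_2}\operatorname{Re}\Big(\bar q\,\frac d{dt}\mathcal Z[q]\Big)dt\ \ge\ \mathcal H[q](t_2)-\mathcal H[q](t_1). \tag{2.5}
$$

*Equality forces $q$ to be constant on $(-\infty,t_2]$. For a constant field of modulus $r$, one has $\mathcal H=rF(r)-\int_0^rF$.*

### 2.3. The system

In view of (2.4), inequality (2.5) reduces to

$$
(w-W)''\ge0,\qquad S''\ge\Big(\frac1{\Delta+w}\Big)''. \tag{2.6}
$$

We prove both by viewing $W$ as half the trace of a $2\times2$ Riccati solution, and bounding the determinants of its derivatives from below.

**Remark 2.1.** For a mixture of Cauchy laws no derivative in $z$ is needed. Writing $m=\rho e^{i\psi}$, one has directly

$$
\operatorname{Re}(\bar q\dot m)=-\Delta\,\partial_t\log(1-\rho^2)+\frac{2\dot\rho^2}{1-\rho^2}+\frac{2\rho^2\dot\psi^2}{1+\rho^2}.
$$

Differentiation in $z$ destroys this sum of squares. This is the reason for introducing $w$.

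## 3. Loss of memory

Let $\mathcal M_{t,s}(\zeta;\omega)$ denote the flow of (2.1). It is a Möbius map in $\zeta$. For $t\ge s$ and $\operatorname{Im}\omega\ge0$, it sends the closed unit disc into itself and is holomorphic in $\omega$.

**Lemma 3.1.** *Let $\operatorname{Im}\omega=\Delta>0$. For $|\zeta|,|\tilde\zeta|\le1$ and $t\ge s$,*

$$
|\mathcal M_{t,s}(\zeta;\omega)-\mathcal M_{t,s}(\tilde\zeta;\omega)|\le C(\Delta,B)\,e^{-\Delta(t-s)}.
$$

*Consequently $m[q](t,\omega)=\lim_{s\to-\infty}\mathcal M_{t,s}(\zeta;\omega)$ exists and does not depend on $\zeta$. It is holomorphic in $\omega$, has modulus less than one, and is continuous in $q$.*

*Proof.* For a solution $m$ in the closed disc, $y=1-|m|^2$ satisfies $\dot y\ge2\Delta-(2\Delta+B)y$. Thus $y\ge c(\Delta,B)>0$ after one unit of time. For two distinct solutions in the open disc,

$$
\frac d{dt}\log\frac{|m-\tilde m|^2}{(1-|m|^2)(1-|\tilde m|^2)}
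=-2\Delta\Big(1+\frac{|m|^2}{1-|m|^2}+\frac{|\tilde m|^2}{1-|\tilde m|^2}\Big)\le-2\Delta.
$$

This proves the estimate. The remaining claims follow from it and from Montel's theorem. $\square$

For a constant field $q=re^{i\phi}\neq0$, one finds

$$
m[q]=e^{i\phi}\,\frac{i\omega+\sqrt{r^2-\omega^2}}{r},
$$

with the branch that lies in the disc, while $m[0]=0$. The conditional law of $f^q$ is the Poisson measure of this point, so its Fourier coefficients are $m[q]^j$ for $j\ge0$. In particular $\mathcal Z[q]=F(r)e^{i\phi}$.

We call a continuous function $Z:\mathbb R\to\mathbb C^n$ with $|Z_a|\le1$ an *entire solution* if $Z_a=\mathcal Z_a[(KZ)_a]$ for every $a$. The constant entire solutions are exactly the points of $\mathcal E$. For a solution of (1.1), we extend $Z$ to negative times by the constant $Z(0)$.

**Proposition 3.1.** *Let $f^k$ solve (1.1), with $f^k(0)\to f_0$ in $L^1$, and let $t_k\to\infty$. Along a subsequence, $Z^k(t_k+\cdot)$ converges locally uniformly to an entire solution $Z$. If $Z$ is constant and $q=KZ$, then $f_a^k(t_k)\rightharpoonup f_a^{q_a}$.*

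*Proof.* The fields have a common bound $B$, and

$$
|Z_a^k(t+s)-Z_a^k(t)|\le\int\min\{2,(|\omega|+B)|s|\}\,g_a\,d\omega.
$$

The Arzelà–Ascoli theorem gives a limit $Z$. Put $q=KZ$, and fix $a$, $t$, $\theta$ and $j\ge0$.

Let $\mathcal M^k$ be the flow driven by $q^k_a$. By Lemma 3.1, the bounded holomorphic functions $\omega\mapsto\mathcal M^k_{t_k+t,0}(e^{i\theta};\omega)^j$ converge pointwise in the upper half-plane to $m[q_a](t,\cdot)^j$. Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so the boundary values converge weakly-$*$ in $L^\infty(\mathbb R)$.

Test this convergence against $\varphi(\omega)f_{0,a}(\theta,\omega)$ with $\varphi\in L^\infty$, and integrate in $\theta$ by dominated convergence. Since $f^k(0)\to f_0$ in $L^1$, we get

$$
\int\varphi\,e^{ij\theta}f_a^k(t_k+t)\,d\theta\,d\omega\longrightarrow\int\varphi\,m[q_a](t,\omega)^jg_a\,d\omega. \tag{3.1}
$$

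The case $j=1$, $\varphi=1$ shows that $Z$ is an entire solution. The general case identifies the weak limit. $\square$

## 4. Entropy production via differential inequalities

### 4.1. Comparison of determinants

We return to the notation of Section 2. Set

$$
M=\begin{pmatrix}0&m\\ \bar m&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad
X=\Delta(I-M)(I+M)^{-1}=\begin{pmatrix}W&-v\\-\bar v&W\end{pmatrix}.
$$

Then $\det X=W^2-|v|^2=z$. Equation (2.1) at $\omega=i\Delta$ reads $2\dot M=-2\Delta M+Q-MQM$. Using

$$
2(Q-MQM)=(I-M)Q(I+M)+(I+M)Q(I-M),
$$

it becomes

$$
2\dot X=zI-X^2-QX-XQ. \tag{4.1}
$$

In components,

$$
2\dot W=z+|q|^2-W^2-|q-v|^2,\qquad \dot v=W(q-v). \tag{4.2}
$$

**Lemma 4.1.** *One has $W\le w$, $\ 0<w'\le\frac1{2\Delta}$ and $0<-w''\le\frac1{4\Delta^3}$. The matrices $X'$ and $-X''$ are positive definite, and*

$$
\sqrt{\det X'}\ge w',\qquad\sqrt{\det(-X'')}\ge-w''. \tag{4.3}
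$$

*In particular $(w-W)''\ge0$. If $(w-W)''$ vanishes at some $(t,z)$, then $q$ is constant on $(-\infty,t]$.*

*Proof.* We first work with the solutions started at a finite time $s$ from $X=\Delta I$ and $w=\Delta$.

• *Step 1: Order zero.* By (2.3) and (4.2),

$$
2\,\partial_t(w-W)=|q-v|^2-(w+W)(w-W). \tag{4.4}
$$

Hence $W\le w$.

• *Step 2: The scalar derivatives.* Put $E(t,\tau)=\exp(-\int_\tau^tw)$. Differentiating (2.3) in $z$ gives

$$
w'(t)=\frac{E(t,s)}{2\Delta}+\frac12\int_s^tE(t,\tau)\,d\tau,\qquad
-w''(t)=\frac{E(t,s)}{4\Delta^3}+\int_s^tE(t,\tau)\,w'(\tau)^2\,d\tau. \tag{4.5}
$$

The scalar bounds follow from $\Delta\le w\le\sqrt{z+B^2}$.

• *Step 3: The matrix derivatives.* Let $\Gamma_\tau=\Gamma(t,\tau)$ be the propagator of $2\dot\Gamma=-(X+Q)\Gamma$. Since $\operatorname{tr}Q=0$, Step 1 yields

$$
\det\Gamma_\tau=\exp\Big(-\int_\tau^tW\Big)\ge E(t,\tau).
$$

Differentiating (4.1) in $z$ and using Duhamel's formula,

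$$
X'(t)=\frac{\Gamma_s\Gamma_s^*}{2\Delta}+\frac12\int_s^t\Gamma_\tau\Gamma_\tau^*\,d\tau,\qquad
-X''(t)=\frac{\Gamma_s\Gamma_s^*}{4\Delta^3}+\int_s^t\Gamma_\tau X'(\tau)^2\Gamma_\tau^*\,d\tau.
$$

Every term is positive definite. By Minkowski's inequality, $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. Applying this to the first formula and comparing with (4.5), we get $\sqrt{\det X'}\ge w'$. Applying it to the second formula, we then get

$$
\sqrt{\det(-X''(t))}\ge\frac{E(t,s)}{4\Delta^3}+\int_s^te^{-\int_\tau^tW}w'(\tau)^2\,d\tau\ge-w''(t).
$$

• *Step 4: The limit and the equality case.* Let $s\to-\infty$. The derivatives of $X$ converge because $m$ is holomorphic in $\Delta$, so the inequalities persist. Since $-W''=\frac12\operatorname{tr}(-X'')\ge\sqrt{\det(-X'')}$, we obtain

$$
(w-W)''(t)\ge\int_{-\infty}^t\Big(e^{-\int_\tau^tW}-e^{-\int_\tau^tw}\Big)w'(\tau)^2\,d\tau\ge0.
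$$

If the left side vanishes, then $W=w$ on $(-\infty,t]$. By (4.4), $q=v$ there. By (4.2), $v$ is then constant there. $\square$

### 4.2. A variational formula

The quantity $S$ depends on the direction of $m$ as well as on its modulus. We handle this by writing $1/S$ as a minimum of expressions that are linear in $(\Delta,X)$.

**Lemma 4.2.** *For every fixed $\alpha$ with $|\alpha|=1$, one has $S''\ge\big((\Delta+w)^{-1}\big)''$.*

*Proof.* • *Step 1: The formula.* Write

$$
\bar\alpha v=v_1+iv_2,\qquad A=\Delta+W,\qquad P=\Delta A+v_2^2.
$$

Since $m=v/A$ and $|v|^2=A^2-2\Delta A$, we have

$$
S=\frac1A+\frac{v_2^2}{\Delta A^2}=\frac P{\Delta A^2}.
$$

For real $x,y$, define

$$
\mathcal Q(z;x,y)=\Delta(1+y^2)+W(1+x^2+y^2)-2xy\,v_1-2x\,v_2.
$$

This is strictly convex in $(x,y)$, because $AW>v_1^2$. Its critical point solves $Wx=v_2+yv_1$ and $Ay=xv_1$. Using $P+v_1^2=AW$, we find $x=Av_2/P$ and $y=v_1v_2/P$. At this point,

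$$
\min_{x,y}\mathcal Q=A-xv_2=\frac1S,\qquad 1+y^2-x^2=\kappa^2,\qquad\text{where }\ \kappa=\frac{\Delta A}P=\frac1{AS}\le1. \tag{4.6}
$$

• *Step 2: Derivatives of the minimum.* Fix $z$ and freeze $(x,y)$ at the corresponding minimizer. The function $\mathcal Q-1/S$ is nonnegative and vanishes at $z$. Therefore

$$
(1/S)'=\mathcal Q',\qquad (1/S)''\le\mathcal Q''.
$$

Put $b_0=1+x^2+y^2$ and $b=(2xy,2x)$. By (4.6), $\sqrt{b_0^2-|b|^2}=\kappa^2$. For $a_0\ge|a|$, the reverse Cauchy–Schwarz inequality gives

$$
a_0b_0-a\cdot b\ge\kappa^2\sqrt{a_0^2-|a|^2}.
$$

We apply it with $(a_0,a)=(W',v_1',v_2')$ and with $(a_0,a)=-(W'',v_1'',v_2'')$. By (4.3),

$$
(1/S)'\ge\frac1{2\Delta}+\kappa^2w'\ge\kappa\Big(\frac1{2\Delta}+w'\Big),\qquad
-(1/S)''\ge\kappa^2\Big(\frac1{4\Delta^3}-w''\Big).
$$

The second inequality for $(1/S)'$ holds because the difference equals $(1-\kappa)(\frac1{2\Delta}-\kappa w')\ge0$.

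• *Step 3: Conclusion.* We have $S''=2S^3\big((1/S)'\big)^2-S^2(1/S)''$. Moreover $S\kappa=1/A$, $\ S\ge1/A$ and $A\le\Delta+w$. Hence

$$
S''\ge\frac{2\big(\frac1{2\Delta}+w'\big)^2}{(\Delta+w)^3}+\frac{\frac1{4\Delta^3}-w''}{(\Delta+w)^2}=\Big(\frac1{\Delta+w}\Big)''.\qquad\square
$$

### 4.3. Proof of Theorem 2.1

• *Step 1: Integrability in $z$.* Consider complex $\Delta$ with $|\arg\Delta|\le\pi/4$. From $\partial_t|m|\le-|m|\operatorname{Re}\Delta+B/2$ we get $|m|\le\min\{1,B/|\Delta|\}$, and therefore $|\dot m|\le2B$. Cauchy's estimates give

$$
|(m/\Delta)''|+|(\dot m/\Delta)''|\le Cz^{-5/2}.
$$

Thus $\mathcal Z[q]$ is $C^1$, with derivative $\mathcal A[\dot m/\Delta]$.

We claim that

$$
|\Lambda''|\le C\min\{z^{-2},z^{-3}\}\le Cz^{-5/2}. \tag{4.7}
$$

The term $\log(1-|m|^2)$ has the holomorphic extension $\log\big(1-m(i\Delta)\overline{m(i\bar\Delta)}\big)$. Its imaginary part is bounded by $\pi/2$, so the Schwarz integral formula bounds its second derivative by $Cz^{-2}$. It is $O(1/|z|)$ for large $|z|$ in the sector, so Cauchy's estimates give $Cz^{-3}$ for large $z$.

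For the other term, the bounds on $w'$ and $w''$ in Lemma 4.1 give $Cz^{-2}$. To treat $z\ge1$, put $e=w-\Delta\ge0$. Then

$$
2\dot e=|q|^2-2\Delta e-e^2,\qquad
2\dot e'=-2we'-\frac e\Delta,\qquad
2\dot e''=-2we''-2w'e'-\frac{e'}\Delta+\frac e{2\Delta^3}.
$$

These equations yield successively $|\partial_z^je|\le CB^2z^{-j-1/2}$ for $j=0,1,2$. Hence $(\log(1+e/2\Delta))''=O(z^{-3})$, and (4.7) follows. By dominated convergence, $\mathcal H$ is bounded and continuous.

• *Step 2: The inequality.* Integrate (2.4) over $[t_1,t_2]$ and apply $\mathcal A$. By Lemmas 4.1 and 4.2, the last two terms contribute nonnegative amounts. This proves (2.5).

If equality holds, then $\int_{t_1}^{t_2}(w-W)''dt=0$ for some $z$. By continuity $(w-W)''$ vanishes at $(t_2,z)$, and Lemma 4.1 shows that $q$ is constant on $(-\infty,t_2]$.

• *Step 3: Constant fields.* For $q\equiv r\ge0$ we have $w=W=\sqrt{z+r^2}$ and $m=m_r:=r/(\Delta+W)$. Thus $\Lambda=\log\frac{\Delta+W}{2\Delta}$, which vanishes at $r=0$, and

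$$
\partial_r\Lambda=\frac r{W(\Delta+W)}=r\,\partial_r\frac{m_r}\Delta.
$$

It follows that $\Lambda=r\,m_r/\Delta-\int_0^r(m_s/\Delta)\,ds$. Applying $\mathcal A$ and using (2.2) gives the stated value. The entropy is invariant under rotations of $q$, so the formula holds for every constant field of modulus $r$. $\square$

## 5. Convergence to equilibrium

For any continuous $Z:\mathbb R\to\mathbb C^n$ with $|Z_a|\le1$, define

$$
\mathcal L[Z](t)=\sum_ap_a\,\mathcal H_a[(KZ)_a](t)-\frac12\langle Z(t),KZ(t)\rangle.
$$

This functional is bounded, is continuous in $(Z,t)$, and commutes with time shifts.

Along an entire solution, self-adjointness gives $\langle q,\dot Z\rangle=\frac12\frac d{dt}\langle Z,KZ\rangle$. Theorem 2.1 therefore has three consequences:

- $\mathcal L$ is nonincreasing along every entire solution.
- If $\mathcal L$ is constant on $[0,\infty)$ along an entire solution, then $q$ is constant on $\mathbb R$. In that case $Z$ is constant and belongs to $\mathcal E$.
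- On $\mathcal E$ one has $\mathcal L=\mathcal F$, because $\sum_ap_a|q_a|F_a(|q_a|)=\langle Z,KZ\rangle$ there.

Solutions of (1.1) are entire solutions only asymptotically. The next two lemmas transfer the monotonicity to them.

**Lemma 5.1.** *The set $\mathcal F(\mathcal E)$ has Lebesgue measure zero.*

*Proof.* Definition 1.1 gives $|\omega^jg^{(j)}(\omega)|\le C_jg(\omega)$ for all $j$. By (1.3), $F$ is therefore smooth on $(0,\infty)$.

For $J\subset\{1,\dots,n\}$, consider the set of $Z$ such that $(KZ)_a=0$ exactly when $a\in J$. It is an open subset of a linear space, and $\mathcal F$ is smooth on it. The points of $\mathcal E$ that it contains are critical for this restriction. Apply Sard's theorem to each of these finitely many sets. $\square$

**Lemma 5.2 (No late increase).** *Let $f^k$ solve (1.1), with $f^k(0)$ convergent in $L^1$, and let $c_1<c_2$. There are no times $s_k>t_k\to\infty$ such that*

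$$
\mathcal L[Z^k](t_k)\le c_1\qquad\text{and}\qquad\mathcal L[Z^k](s_k)\ge c_2.
$$

*Proof.* Suppose such times exist. By Lemma 5.1, we may choose $c\in(c_1,c_2)\setminus\mathcal F(\mathcal E)$. Let $\tau_k$ be the last time in $[t_k,s_k]$ at which $\mathcal L[Z^k]=c$. By Proposition 3.1, a subsequence of $Z^k(\tau_k+\cdot)$ converges to an entire solution $Z$, and $\mathcal L[Z](0)=c$.

Since $\mathcal L[Z]$ is nonincreasing, it cannot reach $c_2$ at a nonnegative time. Hence $s_k-\tau_k\to\infty$. By the choice of $\tau_k$, it follows that $\mathcal L[Z]\ge c$ on $[0,\infty)$. So $\mathcal L[Z]$ is constant there, which gives $Z\in\mathcal E$ and $\mathcal F(Z)=c$. This contradicts the choice of $c$. $\square$

*Proof of Theorem 1.1.* Apply Lemma 5.2 with $f^k=f$. It shows that the bounded function $\mathcal L[Z](t)$ has a limit $c$. Every limit of the shifts $Z(t_k+\cdot)$ is thus an entire solution on which $\mathcal L\equiv c$. It is therefore a point of $\mathcal E$ at which $\mathcal F=c$.

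The claims now follow from Proposition 3.1 and the weak continuity of $q\mapsto f^q$. $\square$

## 6. Instability of incoherence and application to the particle system

From now on $n=1$ and $K>K_c$.

### 6.1. The two alternatives and openness

The set $\mathcal E$ consists of the origin and a circle, and $Z(t)$ is continuous. The two alternatives of Theorem 1.2 therefore follow from Theorem 1.1. The limit of $\mathcal L$ is $0$ in the first case and $\mathcal F_*<0$ in the second.

Suppose that $f_0\in\mathcal B$ is an $L^1$ limit of data $f_0^k\notin\mathcal B$. By continuous dependence, $\mathcal L[Z^k](t_k)\le\mathcal F_*/2$ for large $k$, provided $t_k\to\infty$ slowly enough. On the other hand, $\mathcal L[Z^k](t)\to0$ as $t\to\infty$ for each $k$. This contradicts Lemma 5.2, so $\mathcal B$ is open.

### 6.2. Density

**Proposition 6.1.** *There is $\varepsilon>0$ such that, for every $T_1$, the closed set $\mathcal C_{T_1}$ of data for which $|q(t)|\le\varepsilon$ for all $t\ge T_1$ has empty interior.*

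The complement of $\mathcal B$ is contained in $\bigcup_{T_1\in\mathbb N}\mathcal C_{T_1}$. By Baire's theorem, this proposition completes the proof of Theorem 1.2.

*Proof.* Put $k(\tau)=\frac K2\int e^{i\omega\tau}g\,d\omega$, and let hats denote Laplace transforms. On $(0,\infty)$ the function

$$
\hat k(\lambda)=\frac K2\int\frac{\lambda\, g(\omega)}{\lambda^2+\omega^2}\,d\omega
$$

is continuous, with limits $K/K_c>1$ at zero and $0$ at infinity. Fix $\lambda>0$ with $\hat k(\lambda)=1$. The zeros of $1-\hat k$ in the right half-plane are isolated, and $\hat k$ tends to zero along vertical lines. We may thus fix $\sigma\in(0,\lambda)$ such that $|1-\hat k|$ is bounded below on $\sigma+i\mathbb R$.

Let $\varepsilon<\min\{KR_*,\sigma/2\}$ be small, depending only on $g$ and $K$. Suppose that $\mathcal C_{T_1}$ has an interior point $f_0$. After mixing with $g/2\pi$, we may assume that $f_0\ge cg$ for some $c>0$. Since $\varepsilon<KR_*$, the corresponding solution $f$ tends to incoherence.

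• *Step 1: An invisible perturbation.* Fix $T\ge T_1$ and set

$$
h(\omega)=(1+i\omega)^{-6},\qquad\xi_T=\frac1\pi\operatorname{Re}\big(h(\omega)e^{-i\theta}\big).
$$

For $0\le t\le T$, let $\xi_t$ be the transport of $\xi_T$ by the characteristics of $f$. It has zero $\omega$-marginal, and $|\xi_0|\le e^{KT}|h|\le Ce^{KT}g$. Hence $\tilde f_0=f_0+\eta\xi_0$ belongs to $\mathcal C_{T_1}$ for small $\eta>0$.

For $t\le T$, Cauchy's formula in $\zeta=e^{i\theta}$ gives

$$
\int e^{i\theta}\xi_t\,d\theta\,d\omega=\int h(\omega)\,\partial_\zeta\mathcal M_{t,T}(0;\omega)\,d\omega.
$$

The backward flow maps the disc into itself when $\operatorname{Im}\omega\le0$. The integrand is therefore holomorphic in the lower half-plane and bounded there by $|h|$, so the integral vanishes. By uniqueness, $\tilde f=f+\eta\xi$ and $\tilde Z=Z$ on $[0,T]$.

• *Step 2: A Volterra equation.* Move the origin of time to $T$. Let $D=\tilde Z-Z$, and let $\tilde\Theta_{t,s}$ be the phase flow of $\tilde f$. Differentiating $\int e^{i\tilde\Theta_{t,s}}f(s)$ in $s$, we obtain

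$$
D(t)=\eta\int e^{i\tilde\Theta_{t,0}}\xi_T\,d\theta\,d\omega+K\int_0^t\!\!\int\partial_\theta\big(e^{i\tilde\Theta_{t,s}}\big)\operatorname{Im}\big(D(s)e^{-i\theta}\big)f(s)\,d\theta\,d\omega\,ds.
$$

Put $\tau=t-s$. Since $|\tilde q|\le\varepsilon$, both $|\tilde\Theta_{t,s}-\theta-\omega\tau|$ and $|\log\partial_\theta\tilde\Theta_{t,s}|$ are at most $\varepsilon\tau$. Moreover $ie^{i\theta}\operatorname{Im}(De^{-i\theta})=\frac12(D-\bar De^{2i\theta})$. Therefore

$$
D-k*D=\eta G+\mathcal R,\qquad G(t)=\int h(\omega)e^{i\omega t}d\omega, \tag{6.1}
$$

where

$$
|\mathcal R(t)|\le C\eta\varepsilon t+K\int_0^t\big(\beta_T(\tau)+2\varepsilon\tau e^{\varepsilon\tau}\big)|D(t-\tau)|\,d\tau,
\qquad
\beta_T(\tau)=\sup_{s\ge0}\Big|\int e^{2i\theta+i\omega\tau}f(s)\Big|.
$$

We have $\beta_T\le1$. Since $f$ tends weakly to $g/2\pi$, also $\beta_T(\tau)\to0$ for each $\tau$ as $T\to\infty$.

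• *Step 3: Contradiction.* Let $\|\cdot\|$ be the norm of $L^2(\mathbb R_+,e^{-2\sigma t}dt)$. It is finite on the bounded function $D$. Given $\delta>0$, take $\varepsilon$ small and then $T$ large. Young's inequality gives

$$
\|\mathcal R\|\le\delta(\eta+\|D\|).
$$

By (6.1), Plancherel's theorem and the choice of $\sigma$,

$$
\|D\|\le C(\eta+\|\mathcal R\|),
$$

with $C$ depending only on $g$ and $K$. For small $\delta$ these bounds give $\|\mathcal R\|\le C\delta\eta$. Since $\lambda>\sigma$, it follows that $|\hat{\mathcal R}(\lambda)|\le C\delta\eta$.

Now take the Laplace transform of (6.1) at $\lambda$. The left side vanishes, while the residue theorem gives $\hat G(\lambda)=2\pi(1+\lambda)^{-6}$. Hence $2\pi(1+\lambda)^{-6}\le C\delta$, which is false for small $\delta$. $\square$

### 6.3. Proof of Corollary 1.1

We use the usual coupling argument. Let $\vartheta_j$ be the characteristic of $f$ issued from $(\theta_j(0),\omega_j)$, and put

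$$
Y^N=\frac1N\sum_je^{i\vartheta_j},\qquad Z^N=\frac1N\sum_je^{i\theta_j}.
$$

The $\vartheta_j$ are independent, so $\mathbb E|Y^N(t)-Z(t)|\le N^{-1/2}$. The distance $d=\max_j|\theta_j-\vartheta_j|$ satisfies $d(0)=0$ and $\dot d\le2Kd+K|Y^N-Z|$. By Gronwall's lemma,

$$
\mathbb E|Z^N(t)-Z(t)|\le\mathbb E\,d(t)+N^{-1/2}\le e^{2Kt}N^{-1/2}.
$$

The right side tends to zero at $t=t_N$, and $|Z(t_N)|\to R_*$ because $f_0\in\mathcal B$. $\square$

## References

1. M. Benaïm, *Dynamics of stochastic approximation algorithms*, Séminaire de Probabilités XXXIII, Lecture Notes in Math. 1709, 1999.
2. D. Benedetto, E. Caglioti, U. Montemagno, *On the complete phase synchronization for the Kuramoto model in the mean-field limit*, Commun. Math. Sci. 13 (2015).
3. J. A. Carrillo, Y.-P. Choi, S.-Y. Ha, M.-J. Kang, Y. Kim, *Contractivity of transport distances for the kinetic Kuramoto equation*, J. Stat. Phys. 156 (2014).
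4. H. Chiba, *A proof of the Kuramoto conjecture for a bifurcation structure of the infinite-dimensional Kuramoto model*, Ergodic Theory Dynam. Systems 35 (2015).
5. H. Dietert, *Stability and bifurcation for the Kuramoto model*, J. Math. Pures Appl. 105 (2016).
6. H. Dietert, B. Fernandez, *The mathematics of asymptotic stability in the Kuramoto model*, Proc. R. Soc. A 474 (2018).
7. H. Dietert, B. Fernandez, D. Gérard-Varet, *Landau damping to partially locked states in the Kuramoto model*, Comm. Pure Appl. Math. 71 (2018).
8. B. Fernandez, D. Gérard-Varet, G. Giacomin, *Landau damping in the Kuramoto model*, Ann. Henri Poincaré 17 (2016).
9. S.-Y. Ha, Y.-H. Kim, J. Morales, J. Park, *Emergence of phase concentration for the Kuramoto–Sakaguchi equation*, arXiv:1610.01703.
10. C. Kuehn, G. Landi, *Unstable manifolds for the Kuramoto model: convergence to the Ott–Antonsen manifold*, arXiv:2608.24453.
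11. C. Lancellotti, *On the Vlasov limit for systems of nonlinearly coupled oscillators without noise*, Transport Theory Statist. Phys. 34 (2005).
12. E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott, P. So, T. M. Antonsen, *Exact results for the Kuramoto model with a bimodal frequency distribution*, Phys. Rev. E 79 (2009).
13. S. A. Marvel, R. E. Mirollo, S. H. Strogatz, *Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action*, Chaos 19 (2009).
14. R. Mirollo, S. H. Strogatz, *The spectrum of the partially locked state for the Kuramoto model*, J. Nonlinear Sci. 17 (2007).
15. J. Morales, D. Poyato, *On the trend to global equilibrium for Kuramoto oscillators*, arXiv:1908.07657.
16. E. Ott, T. M. Antonsen, *Low dimensional behavior of large systems of globally coupled oscillators*, Chaos 18 (2008).
17. E. Ott, T. M. Antonsen, *Long time evolution of phase oscillator systems*, Chaos 19 (2009).
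18. S. H. Strogatz, *From Kuramoto to Crawford: exploring the onset of synchronization in populations of coupled oscillators*, Physica D 143 (2000).
19. J. L. van Hemmen, W. F. Wreszinski, *Lyapunov function for the Kuramoto model of nonlinearly coupled oscillators*, J. Stat. Phys. 72 (1993).
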